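# A short proof of the Li–Sun theorem on the two-dimensional stiff problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sun determined the Mosco limits of the energy of a plane containing a thin anisotropic layer. Their theorem has nine regimes and seven types of limit. We prove it by one argument that does not distinguish the regimes. After a Fourier transform along the layer and a splitting into even and odd parts, the layer acts through two explicit scalar functions. Pointwise convergence of these functions in $[0,\infty]$ implies Mosco convergence, and their limits follow from one inequality for $\coth$.

## 1. Introduction

### The theorem

Let $H=L^2(\mathbb R^2)$, with real scalars and coordinates $(x,y)$. We regard a quadratic form as a map $H\to[0,\infty]$ that equals $\infty$ off its domain. Forms $\mathcal E_n$ converge to $\mathcal E$ *in the sense of Mosco* [9] if:

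- **(a)** $\liminf\mathcal E_n(u_n)\ge\mathcal E(u)$ whenever $u_n\rightharpoonup u$ weakly;
- **(b)** every $u$ is the strong limit of a sequence $u_n$ with $\limsup\mathcal E_n(u_n)\le\mathcal E(u)$.

Fix $\varepsilon_n\downarrow0$ and conductivities $a_n,b_n>0$. Put

$$
\mathcal E_n(u)=\frac12\int_{|y|>\varepsilon_n}|\nabla u|^2+\frac12\int_{|y|<\varepsilon_n}\big(a_nu_x^2+b_nu_y^2\big),\qquad u\in H^1(\mathbb R^2),
$$

$$
C_n=\varepsilon_na_n,\qquad R_n=\varepsilon_n/b_n,\qquad M_n=\sqrt{C_n/R_n},\qquad \ell_n=\sqrt{C_nR_n}.
$$

Let $W=H^1(\{y\ne0\})$. For $u\in W$, let $f$ and $g$ be its traces on $\{y=0\}$ from above and from below. Each limit form is

$$
\frac12\int_{y\neq0}|\nabla u|^2+B(f,g).
$$

Its domain consists of the $u\in W$ that satisfy the constraint, if any, in the following list.

- **I.** $B=0$, with the constraint $f=g$.
- **II.** $B=\frac\kappa4\int(f-g)^2$.
- **III.** $B=0$.
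- **IV.** $B=\lambda\int (f')^2$, with the constraint $f=g\in H^1(\mathbb R)$.
- **V.** $B=0$, with the constraint $f=g=0$.
- **VI.** $B=\frac\mu{4\pi}\iint(f(x)-g(x'))^2K_+(x-x')\,dx\,dx'+\frac\mu{8\pi}\iint J(x,x')K_-(x-x')\,dx\,dx'$.
- **VII.** $B=\frac\mu{4\pi}\iint J(x,x')(x-x')^{-2}\,dx\,dx'$.

Here $J(x,x')=(f(x)-f(x'))^2+(g(x)-g(x'))^2$ and

$$
K_\pm(z)=\frac1{s^2(\cosh(z/s)\pm1)},\qquad s=\frac{2\ell}\pi .
$$

**Theorem 1** (Li–Sun [1, Theorem 3.1]). *Suppose that $C_n\to C$, $R_n\to R$ and $M_n\to M$ in $[0,\infty]$. Then $\mathcal E_n$ converges in the sense of Mosco to the form in the third column below.*

| Case | Regime | Limit | Symbols $(m^+,m^-)$ |
|---|---|---|---|
| N1 | $M=0,\ R=0$ | I | $(0,\infty)$ |
| N2 | $M=0,\ 0<R<\infty$ | II, $\kappa=1/R$ | $(0,1/R)$ |
| N3 | $M=0,\ R=\infty$ | III | $(0,0)$ |
| T1 | $M=\infty,\ C=0$ | I | $(0,\infty)$ |
| T2 | $M=\infty,\ 0<C<\infty$ | IV, $\lambda=C$ | $(C\xi^2,\infty)$ |
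| T3 | $M=\infty,\ C=\infty$ | V | $(\infty,\infty)$ |
| M1 | $0<M<\infty,\ R=0$ | I | $(0,\infty)$ |
| M2 | $0<M<\infty,\ 0<R<\infty$ | VI, $\mu=M$, $\ell=\lim\ell_n=MR$ | $(M\xi\tanh\ell\xi,\ M\xi\coth\ell\xi)$ |
| M3 | $0<M<\infty,\ R=\infty$ | VII, $\mu=M$ | $(M\lvert\xi\rvert,\ M\lvert\xi\rvert)$ |

The last column belongs to our proof and is explained in Section 2.

**Two constants.** We follow the July 2021 arXiv version of [1], with two corrections.

- Form III is printed there without the factor $\frac12$, although the proof uses that factor.
- Form VII is printed with $\mu/(8\pi)$. With that constant, case M3 holds with $\mu=2M$ instead of $\mu=M$. The reason is that $K_-(z)\to2/z^2$ as $\ell\to\infty$. This factor $2$ does appear in the authors' companion paper [2].

Mosco limits are unique, so the proof below shows that both corrections are necessary.

### Previous work

The stiff problem goes back to Sanchez-Palencia [3]. Its one-dimensional probabilistic form was treated by Lejay [4] and by Li and Sun [5].

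The only proof of Theorem 1 that I know is the original one. It uses six lemmas in [1, §3.3] and Appendices C and D of that paper. Condition (a) is proved there by two different methods:

- For $R>0$, it uses the trace Dirichlet form of reflecting Brownian motion on a strip and a convergence lemma for its jump kernels. The trace form comes from the Poisson kernel and the Feller measure, and is developed further in [2].
- For $R=0$, it uses averages across the layer.

Condition (b) also needs two constructions. One is a harmonic extension. The other is a constant extension followed by a density and diagonal argument. These four arguments are then checked regime by regime.

Related limits for the heat equation in bounded domains were found by Chen, Pond and Wang [6] for anisotropic coatings, by H. Li and Wang [7] for isotropic interior layers, and by Geng [8] for anisotropic interior layers in three dimensions. Geng's proof, adapted from [6], uses a priori estimates and harmonically extended test functions. These works allow curved interfaces, which we do not treat.

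### What is new

The contribution is the proof. We derive all of Theorem 1 from a single statement, Theorem 2, which has one proof of (a) and one recovery sequence. Two choices make this possible.

1. We diagonalise the problem before taking any limit. The analysis of the layer becomes one integration by parts on an interval.
2. We allow the resulting symbols to take the value $\infty$. The constraints $f=g$, $f\in H^1$ and $f=g=0$ then need no separate arguments.

The convergence proof works directly from the definition. It uses no probability, Poisson kernels, fractional Sobolev spaces or limits of singular kernels, and no result of [1] or [2]. The kernels $K_\pm$ enter only at the end, when we translate the answer into the notation of Theorem 1. Section 5 records three by-products, including an error bound that is uniform in the conductivities.

The idea of cutting out the layer and refilling it harmonically is taken from [1]; see also [6, 8]. Separation of variables in a slab and the even–odd splitting are classical. Related expansions appear in [8] and in one computation in [1, Appendix D].

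## 2. Diagonalisation

Let $\hat u(\xi,y)$ be the unitary Fourier transform of $u$ in $x$, and set

$$
u^\pm(\xi,y)=\tfrac12\big(\hat u(\xi,y)\pm\hat u(\xi,-y)\big),\qquad y>0.
$$

Let $\mathcal H$ be the real Hilbert space of complex functions $v\in L^2(\mathbb R\times(0,\infty))$ with $v(-\xi,y)=\overline{v(\xi,y)}$. All multipliers below are real and even in $\xi$, so they preserve this symmetry. The map $u\mapsto(u^+,u^-)$ is an isomorphism of $H$ onto $\mathcal H\times\mathcal H$, and $\|u\|^2=2\|u^+\|^2+2\|u^-\|^2$.

Write $v'=\partial_yv$, and put

$$
V=\{v\in\mathcal H:\ \xi v,\ v'\in L^2\},\qquad D(v)=\iint\big(\xi^2|v|^2+|v'|^2\big)\,dy\,d\xi .
$$

Then $V$ is a Hilbert space with squared norm $\|v\|^2+D(v)$. For $v\in V$ and almost every $\xi$, we have $v(\xi,\cdot)\in H^1(0,\infty)$ and $|v(\xi,0)|^2=-2\operatorname{Re}\int_0^\infty\bar vv'\,dy$. Hence the trace $\gamma v=v(\cdot,0)$ satisfies

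$$
\|\gamma v\|_{L^2(\mathbb R)}^2\le\|v\|^2+D(v).\tag{1}
$$

By Plancherel's theorem, $u\in W$ if and only if $u^+,u^-\in V$. In that case

$$
\frac12\int_{y\ne0}|\nabla u|^2=D(u^+)+D(u^-),\qquad p:=\gamma u^+=\frac{\hat f+\hat g}2,\qquad q:=\gamma u^-=\frac{\hat f-\hat g}2 .
$$

A *symbol* is an even measurable function $m:\mathbb R\to[0,\infty]$. With the convention $\infty\cdot0=0$, define

$$
Q_m(v)=D(v)+\int m\,|\gamma v|^2\,d\xi\quad(v\in V),\qquad Q_m=\infty\ \text{ off }V.
$$

For two symbols, let $\mathcal E[m^+,m^-](u)=Q_{m^+}(u^+)+Q_{m^-}(u^-)$. This form is infinite off $W$, and on $W$

$$
\mathcal E[m^+,m^-](u)=\frac12\int_{y\ne0}|\nabla u|^2+\int\big(m^+|p|^2+m^-|q|^2\big)\,d\xi.\tag{2}
$$

The symbols of the $n$-th layer are, for $\xi\neq0$,

$$
m_n^+(\xi)=M_n|\xi|\tanh(\ell_n|\xi|),\qquad m_n^-(\xi)=M_n|\xi|\coth(\ell_n|\xi|).
$$

**Theorem 2.** *If $m_n^\pm\to m^\pm$ almost everywhere, with limits in $[0,\infty]$, then $\mathcal E_n\to\mathcal E[m^+,m^-]$ in the sense of Mosco.*

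## 3. Proof of Theorem 2

Let $S_nv(\xi,y)=v(\xi,y+\varepsilon_n)$. Its adjoint is the isometry

$$
T_nv(\xi,y)=v(\xi,y-\varepsilon_n)\mathbf 1_{\{y>\varepsilon_n\}}.
$$

Translations are continuous in $L^2$, so $T_n$ tends strongly to the identity.

A function $u\in W$ belongs to $H^1(\mathbb R^2)$ exactly when $f=g$, that is, when $\gamma u^-=0$. Plancherel's theorem therefore gives $\mathcal E_n(u)=P_n^+(u^+)+P_n^-(u^-)$, where

$$
P_n^\pm(v)=D(S_nv)+\int_{\mathbb R}\int_0^{\varepsilon_n}\big(a_n\xi^2|v|^2+b_n|v'|^2\big)\,dy\,d\xi .\tag{3}
$$

The domain of $P_n^+$ is $V$, and that of $P_n^-$ is $\{v\in V:\gamma v=0\}$.

**Step 1: the layer at one frequency.** Fix $n$ and $\xi\ne0$. Put $k=|\xi|\sqrt{a_n/b_n}$, so that $k\varepsilon_n=\ell_n|\xi|$ and $b_nk=M_n|\xi|$. On $[0,\varepsilon_n]$ define

$$
\phi_n^+=\frac{\cosh ky}{\cosh k\varepsilon_n},\qquad \phi_n^-=\frac{\sinh ky}{\sinh k\varepsilon_n}.
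$$

Each $\phi=\phi_n^\pm$ satisfies

$$
0\le\phi\le1,\qquad \phi(\varepsilon_n)=1,\qquad b_n\phi''=a_n\xi^2\phi,\qquad b_n\phi'(\varepsilon_n)=m_n^\pm(\xi).
$$

Let $h\in H^1(0,\varepsilon_n)$, with $h(0)=0$ if the sign is $-$. For either sign $\phi'(0)h(0)=0$, so integration by parts gives

$$
\int_0^{\varepsilon_n}\big(a_n\xi^2\phi h+b_n\phi'h'\big)\,dy=m_n^\pm(\xi)\,h(\varepsilon_n).\tag{4}
$$

Taking $h=\phi$ shows that $\phi$ has energy $m_n^\pm(\xi)$. The Cauchy–Schwarz inequality in (4) then gives

$$
\int_0^{\varepsilon_n}\big(a_n\xi^2|h|^2+b_n|h'|^2\big)\,dy\ge m_n^\pm(\xi)\,|h(\varepsilon_n)|^2,\tag{5}
$$

with equality when $h$ is a multiple of $\phi$.

**Step 2: pointwise convergence of symbols.**

**Lemma 3.** *Let $m_n$ and $m$ be any symbols with $m_n\to m$ almost everywhere.*

*(i) If $w_n\rightharpoonup w$ in $\mathcal H$, then $\liminf Q_{m_n}(w_n)\ge Q_m(w)$.*

*(ii) If $Q_m(w)<\infty$ and $w_n=\mathbf 1_{\{m_n\le m+1\}}(\xi)\,w$, then $w_n\to w$ in $V$, and the numbers $Q_{m_n}(w_n)$ are finite and tend to $Q_m(w)$.*

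*Proof.* (i) We may assume that the lower limit is finite, and pass to a subsequence of bounded energy that realises it. Then $(w_n)$ is bounded in $V$, so $w\in V$ and $w_n\rightharpoonup w$ in $V$. Hence $\liminf D(w_n)\ge D(w)$. By (1), also $\gamma w_n\rightharpoonup\gamma w$ in $L^2$.

Fix $r\in(0,\infty)$. For each $\psi\in L^2$, dominated convergence gives $\sqrt{m_n\wedge r}\,\psi\to\sqrt{m\wedge r}\,\psi$ in $L^2$. Therefore $\sqrt{m_n\wedge r}\,\gamma w_n\rightharpoonup\sqrt{m\wedge r}\,\gamma w$. Weak lower semicontinuity of the norm yields

$$
\liminf\int m_n|\gamma w_n|^2\ge\int(m\wedge r)|\gamma w|^2 .
$$

Now let $r\uparrow\infty$.

(ii) The indicators tend to $1$ almost everywhere, so $w_n\to w$ in $V$. Since $Q_m(w)<\infty$, we have $\gamma w=0$ almost everywhere on $\{m=\infty\}$. Thus $m_n|\gamma w_n|^2\to m|\gamma w|^2$ almost everywhere. These functions are dominated by the integrable function $(m+1)|\gamma w|^2$. ∎

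**Step 3: conclusion.** Conditions (a) and (b) can be checked on the two components separately. So we fix a sign, drop it from the notation, and prove that $P_n\to Q_m$ on $\mathcal H$.

*Condition (a).* Let $v_n\rightharpoonup v$. Then $S_nv_n\rightharpoonup v$, because $(S_nv_n,\psi)=(v_n,T_n\psi)$ and $T_n\psi\to\psi$. By (3) and (5), $P_n(v_n)\ge Q_{m_n}(S_nv_n)$. Lemma 3(i) gives $\liminf P_n(v_n)\ge Q_m(v)$.

*Condition (b).* If $Q_m(w)=\infty$, the constant sequence works. Otherwise take $w_n$ from Lemma 3(ii), and set

$$
v_n=T_nw_n+h_n,\qquad h_n(\xi,y)=\gamma w_n(\xi)\,\phi_n(\xi,y)\,\mathbf 1_{\{y\le\varepsilon_n\}}.\tag{6}
$$

The two pieces match at $y=\varepsilon_n$, and $v_n(\xi,0)=0$ if the sign is $-$. By the equality case of (5), the right side of (3) at $v_n$ equals $Q_{m_n}(w_n)$, which is finite. Since $a_n,b_n>0$, it follows that $v_n$ lies in the domain of $P_n$, and

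$$
P_n(v_n)=Q_{m_n}(w_n)\to Q_m(w).
$$

Finally, $T_nw_n\to w$, and $\|h_n\|^2\le\varepsilon_n\|\gamma w\|^2\to0$ because $0\le\phi_n\le1$. Hence $v_n\to w$. ∎

## 4. Proof of Theorem 1

It remains to compute the limits of the symbols and to rewrite (2) in the variable $x$.

### The limits of the symbols

In case M2, the limits in the table follow by continuity. For all other cases we use

$$
\max(1,1/t)\le\coth t\le1+1/t\qquad(t>0).
$$

The lower bound is $\tanh t\le\min(1,t)$, and the upper bound follows from $\coth t-1=2/(e^{2t}-1)$. Take $t=\ell_n|\xi|$ with $\xi\neq0$. Since $M_n/\ell_n=1/R_n$ and $M_n\ell_n=C_n$, we obtain:

- $m_n^-$ lies between the maximum and the sum of $M_n|\xi|$ and $1/R_n$;
- $1/m_n^+$ lies between the maximum and the sum of $1/(M_n|\xi|)$ and $1/(C_n\xi^2)$.

The maximum and the sum of two elements of $[0,\infty]$ agree unless both elements are finite and positive. Because $C_n=M_n^2R_n$, this exception occurs in the limit only in case M2. So in the other eight cases

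$$
m_n^+\to\min\big(M|\xi|,\,C\xi^2\big),\qquad m_n^-\to\max\big(M|\xi|,\,1/R\big).
$$

This gives the last column of the table. (In cases M1 and M3, use $C=M^2R$.) By Theorem 2, the Mosco limit is the form (2) with these symbols.

### Types I–V

In (2), the symbol $m^-=\infty$ imposes $q=0$, that is, $f=g$. Likewise $m^+=\infty$ imposes $p=0$. Also $\int|q|^2=\frac14\int(f-g)^2$. When $f=g$, the integral $\int\xi^2|p|^2$ is finite exactly when $f\in H^1(\mathbb R)$, and it then equals $\int(f')^2$. Hence the pairs

$$
(0,\infty),\quad(0,\kappa),\quad(0,0),\quad(\lambda\xi^2,\infty),\quad(\infty,\infty)
$$

give types I–V, including their domains.

In [1], type IV is first introduced as the closure of its restriction to $C_c^\infty(\mathbb R^2)$. This is the same form. Indeed, our form is lower semicontinuous by Lemma 3(i), hence closed. To see that $C_c^\infty$ is a core, let $u$ be in the domain and let $\rho_\delta$ be a compactly supported mollifier in $x$ alone. Then $\rho_\delta*u\to u$ in the form norm. Choose $u_j\in C_c^\infty$ tending to $u$ in $H^1(\mathbb R^2)$, with traces $f_j$. For fixed $\delta$, the test functions $\rho_\delta*u_j$ tend to $\rho_\delta*u$ in the form norm, since $\rho_\delta'*f_j\to\rho_\delta'*f$ in $L^2$.

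### Types VI and VII

Let $K\ge0$ be even. Put $z=x-x'$, apply Plancherel's theorem for fixed $z$ with $\hat f=p+q$ and $\hat g=p-q$, and average over $\pm z$. This gives

$$
\iint(f(x)-g(x'))^2K(x-x')\,dx\,dx'=2\iint\big[(1-\cos\xi z)|p|^2+(1+\cos\xi z)|q|^2\big]K(z)\,dz\,d\xi,
$$

$$
\iint J(x,x')K(x-x')\,dx\,dx'=4\iint(1-\cos\xi z)\big(|p|^2+|q|^2\big)K(z)\,dz\,d\xi .
$$

All integrands are nonnegative, so the order of integration is immaterial.

Since $\int(1-\cos\xi z)z^{-2}\,dz=\pi|\xi|$, type VII is the form (2) with $m^+=m^-=\mu|\xi|$.

For type VI, substitute $z=st$ and put $\omega=s|\xi|$. We obtain the form (2) with

$$
m^\pm=\frac{\mu}{2\pi s}A^\pm,\qquad A^\pm=\int_{\mathbb R}\Big(\frac{1\mp\cos\omega t}{\cosh t+1}+\frac{1-\cos\omega t}{\cosh t-1}\Big)dt .
$$

The series $(\cosh t-1)^{-1}=2\sum_{j\ge1}je^{-j|t|}$ and Euler's partial fraction expansion of $\coth$ give

$$
\Phi(\omega):=\int_{\mathbb R}\frac{1-\cos\omega t}{\cosh t-1}\,dt=4\sum_{j\ge1}\frac{\omega^2}{j^2+\omega^2}=2\pi\omega\coth\pi\omega-2 .
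$$

We also have

$$
\frac1{\cosh t+1}=\frac1{\cosh t-1}-\frac4{\cosh2t-1},\qquad\int_{\mathbb R}\frac{dt}{\cosh t+1}=2 .
$$

Therefore

$$
A^+=2\Phi(\omega)-2\Phi(\omega/2)=2\pi\omega\tanh\frac{\pi\omega}2,\qquad A^-=4+2\Phi(\omega/2)=2\pi\omega\coth\frac{\pi\omega}2 .
$$

As $\pi\omega/2=\ell|\xi|$, the symbols of type VI are $\mu|\xi|\tanh(\ell|\xi|)$ and $\mu|\xi|\coth(\ell|\xi|)$. This completes the proof of Theorem 1. ∎

## 5. By-products

Nothing in this section is needed for Theorem 1.

**Continuity of the phase transitions.** By Lemma 3, pointwise convergence of symbols implies Mosco convergence of the forms (2). The following families are therefore continuous as their parameter runs from $0$ to $\infty$, endpoints included:

- type II in $\kappa$, from III to I;
- type IV in $\lambda$, from I to V;
- type VI in $\ell$, with $\mu$ fixed, from I to VII.

These are the three theorems of [1, §3.5].

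**Higher dimensions.** Sections 2 and 3 hold for $x\in\mathbb R^{d-1}$, with $|\nabla_xu|^2$ in place of $u_x^2$ and $|\xi|^2$ in place of $\xi^2$. So Theorem 2 and the table of symbols hold for a flat layer in $\mathbb R^d$, for every $d\ge2$.

**A uniform error bound.** Let $\tilde{\mathcal E}_n=\mathcal E[m_n^+,m_n^-]$, the form of type VI with $\mu=M_n$ and $\ell=\ell_n$. Let $G_n$ and $\tilde G_n$ be the $1$-resolvents of $\mathcal E_n$ and $\tilde{\mathcal E}_n$. Let $S_n$ and $T_n$ act on $H$ through both components. Thus $T_n$ moves the half-planes apart and fills the gap with zero.

**Proposition 4.** *For all $a_n,b_n>0$, we have $\|G_nT_n-T_n\tilde G_n\|\le\sqrt{2\varepsilon_n}$ in operator norm.*

*Proof.* Let $F\in H$ and $u=\tilde G_nF$. Fill the gap as in (6), setting $U=T_nu+h$ with $h^\pm=(\gamma u^\pm)\phi_n^\pm\mathbf 1_{\{y\le\varepsilon_n\}}$. Then $U\in H^1(\mathbb R^2)$. For $v\in H^1(\mathbb R^2)$, inequality (5) puts $S_nv$ in the domain of $\tilde{\mathcal E}_n$. For the associated bilinear forms, (4) gives

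$$
\mathcal E_n(U,v)=\tilde{\mathcal E}_n(u,S_nv)=(F-u,S_nv)=(T_nF+h-U,v).
$$

Thus $U=G_n(T_nF+h)$, which means that $G_nT_nF-T_nu=h-G_nh$. Since $0\le G_n\le1$, the norm of this difference is at most $\|h\|$. By (1),

$$
\|h\|^2\le2\varepsilon_n\sum_\pm\|\gamma u^\pm\|^2\le2\varepsilon_n\big(\|u\|^2+\tilde{\mathcal E}_n(u)\big)=2\varepsilon_n(F,u)\le2\varepsilon_n\|F\|^2.\qquad∎
$$
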